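\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf Step #1:} }

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{center}
{\LARGE\bf One bi-Lipschitz class of singularities\\[2mm]
contains almost all multiplicities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract.}
For every $n\geq3$ we construct one ambient bi-Lipschitz class of
$n$-dimensional complex cones in $\C^{n+3}$ which contains every
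multiplicity $m\geq10$. For threefolds the codimension is optimal:
a bi-Lipschitz class of three-dimensional germs in $\C^5$, with
arbitrary singularities, contains only finitely many multiplicities.
This finite set can contain all integers between $l$ and $kl$, for
any given $k$.
\end{quote}

\tableofcontents

\section{Introduction}

Zariski asked in 1971 whether ambiently homeomorphic germs of complex
hypersurfaces have equal multiplicities \cite{Z}. A counterexample
was announced in 2026 \cite{OAI}. For homeomorphisms which are
bi-Lipschitz in the outer metric, the question has been studied in
every codimension. Such maps preserve smoothness and tangent cones
\cite{S16}, and this reduces the question to cones \cite{FS}. They
preserve multiplicity in dimensions 1 and 2 \cite{BFS}. Sampaio has
recently shown that ambient bi-Lipschitz maps preserve the
multiplicity of hypersurfaces in $\C^4$ \cite{S26}.

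The first negative answer is due to Birbrair, Fernandes, Sampaio and
Verbitsky \cite{BFSV}. In each dimension $n\geq3$ they found
bi-Lipschitz equivalent cones of multiplicities $4p$, with $p$ an odd
prime, in affine spaces of growing dimension. Fernandes, Jelonek and
Sampaio \cite{FJS} found infinite families with isolated
singularities in $\C^{2n}$, whose multiplicities are divisible by
$n-1$. In \cite{FJS26} they give a pair in $\C^6$ with multiplicities
2 and 8. Two questions arise. Which multiplicities can meet in one
class, and how large must the ambient space be to hold an infinite
family?

Our main result, Theorem \ref{main}, gives one ambient class in
$\C^{n+3}$ containing {\em every} multiplicity $m\geq10$. Thus no
residue of the multiplicity, including its parity, is a bi-Lipschitz
invariant. The theorem also settles the second question for
threefolds. Together with \cite{S26}, it shows that the set of
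multiplicities in an ambient bi-Lipschitz class of three-dimensional
germs in $\C^N$
\begin{itemize}
\item has one element if $N=4$;
\item is finite if $N=5$, but can contain all even, or all odd,
integers in an interval $[l,kl]$ with $k$ arbitrarily large;
\item can contain all integers $m\geq10$ if $N\geq6$.
\end{itemize}
The finiteness in $\C^5$ needs no assumption on the singularities,
and the equivalence need not be ambient. We do not know whether it
persists in $\C^{n+2}$ for $n\geq4$, and we do not settle the ambient
question for hypersurfaces.

As in \cite{BFSV}, the examples are cones over surfaces, and their
links are identified by the Smale--Barden classification. We use del
Pezzo surfaces of degree one and determinantal surfaces. The proof of
finiteness follows the plan of Ellingsrud and Peskine \cite{EP} for
smooth surfaces in $\C P^4$. The new point is that the Lipschitz
geometry of the cone controls the errors which singularities
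introduce into that argument.

\section{Smale--Barden manifolds in spheres}

For a surface $S\subset\C P^N$ we denote by $C(S)\subset\C^{N+1}$ its
affine cone, and by $L=C(S)\cap S^{2N+1}$ its link. The multiplicity
of $C(S)$ at $0$ is the degree $d$ of $S$. When $S$ is smooth, $H$ and
$K$ are its hyperplane and canonical classes, and $e(S)$ is its Euler
number.

\begin{definition}
A smooth surface $S\subset\C P^N$ is {\bf admissible} if it is simply
connected, $H$ is primitive in $H^2(S;\Z)$, and $H,K$ are linearly
independent modulo 2.
\end{definition}

Let $S$ be admissible. The homotopy and Gysin sequences of the circle
bundle $L\to S$ show that $L$ is simply connected, and that
$H_2(L)=H^\perp\subset H_2(S)$, with coefficients in $\Z$ or $\Z/2$.
Thus $H_2(L;\Z)$ is free of rank $e(S)-3$. The class $w_2(L)$ is the
pullback of $K$, so it is non-zero.

\begin{theorem}[Barden \cite{B}]\label{barden}
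Let $L,L'$ be closed simply connected smooth 5-manifolds with
torsion-free $H_2$. Every isomorphism $H_2(L;\Z)\to H_2(L';\Z)$
preserving $w_2$ is induced by a diffeomorphism.
\end{theorem}

We also need to compare embeddings. For a generic smooth map $\Phi$
from a 6-manifold to a 10-manifold, the closure $\Sigma(\Phi)$ of the
set of double points in the source is a 2-cycle modulo 2. For closed
manifolds, its dual class is
\begin{equation}\label{ronga}
\Phi^*\Phi_!(1)+w_4(N_\Phi),
\end{equation}
where $N_\Phi$ is the virtual normal bundle \cite{Ron}. The
{\bf Whitney invariant} of two embeddings $f,f':L\to S^9$ is the class
$W(f,f')\in H_2(L;\Z/2)$ of $\Sigma(\Phi)$, where
$\Phi:L\times[0,1]\to S^9\times[0,1]$ is a generic homotopy between
them.

\begin{theorem}[see the survey \cite{Sk}]\label{knots}
Let $L$ be a closed simply connected smooth 5-manifold.
\begin{itemize}
\item[(i)] (Wu \cite{Wu}) Any two smooth embeddings $L\to S^{11}$ are
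smoothly ambient isotopic.
\item[(ii)] (Hudson \cite{Hu}, Vrabec \cite{V}) Two embeddings
$f,f':L\to S^9$ are ambient isotopic in the piecewise linear category
if and only if $W(f,f')=0$.
\end{itemize}
\end{theorem}

In (ii), smooth embeddings are made piecewise linear by smooth
triangulations. Such triangulations and piecewise linear
homeomorphisms are bi-Lipschitz. Hence $W(f,f')=0$ gives a
bi-Lipschitz homeomorphism of $S^9$ taking $f(L)$ to $f'(L)$.

\begin{proposition}\label{links}
Let $S,S'\subset\C P^N$ be admissible surfaces of degrees $d,d'$ with
$e(S)=e(S')$. Then their links $L,L'$ are diffeomorphic. If $N=5$, or
if $N=4$ and $d\equiv d'\pmod2$, then a bi-Lipschitz homeomorphism of
$S^{2N+1}$ takes $L$ to $L'$.
\end{proposition}

\begin{proof}
The first assertion and the case $N=5$ follow from Theorems
\ref{barden} and \ref{knots}(i). Let $N=4$.

\step1 Let $\bar P$ be the blow-up at $0$ of the closure of $C(S)$ in
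$\C P^5$. It is a $\C P^1$-bundle $p:\bar P\to S$. Denote by $E$ the
exceptional section and by $h$ the pullback of the hyperplane class.
Then $hE=0$, $p_*h^2=H$, $p_*E^2=-H$, and
$c(T\bar P)=(1+h)(1+E)\,p^*c(TS)$. For the natural map
$\Phi:\bar P\to\C P^5$ we obtain
\[
c(N_\Phi)=(1+h)^5(1+E)^{-1}p^*c(TS)^{-1},\qquad
p_*c_2(N_\Phi)=9H+4K.
\]
Also $p_*\Phi^*\Phi_!(1)=dH$.

The preimage $P\subset\bar P$ of the unit ball is a disc bundle over
$S$ with boundary $L$. Since $\Phi$ is an embedding away from $E$, a
small perturbation near $E$ makes it generic, with all double points
in the interior of $P$. By \eqref{ronga}, their class in
$H_2(P;\Z/2)=H_2(S;\Z/2)$ is
\[
\omega=(d+1)H.
\]
Define $P'$ and $\omega'$ in the same way for $S'$.

\step2 Since $KH\equiv H^2=d\pmod 2$, the class $\omega$ lies in
$H_2(L;\Z/2)$, and $w_2(L)$ vanishes on it. It is zero exactly when
$d$ is odd. As $d\equiv d'$, some isomorphism
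$H_2(L;\Z/2)\to H_2(L';\Z/2)$ preserves $w_2$ and takes $\omega$ to
$\omega'$. Every invertible matrix over $\Z/2$ lifts to an invertible
matrix over $\Z$. By Theorem \ref{barden}, we may therefore identify
$L'$ with $L$ so that $\omega'=\omega$. This gives two embeddings
$f,f':L\to S^9$.

\step3 Glue the maps of $P$ and $P'$ to a generic homotopy between
$f$ and $f'$. The result is a generic map of the closed simply
connected 6-manifold $M=P\cup(L\times[0,1])\cup P'$ to $S^{10}$. By
\eqref{ronga}, its double point class is dual to $w_4(M)+w_2(M)^2$,
which vanishes by Wu's formula. So $\omega+W(f,f')+\omega'$ maps to
zero in $H_2(M;\Z/2)$. The group $H_2(L;\Z/2)$ injects into both
$H_2(P;\Z/2)$ and $H_2(P';\Z/2)$, and hence, by Mayer--Vietoris, into
$H_2(M;\Z/2)$. Thus $W(f,f')=0$, and Theorem \ref{knots}(ii) applies.
\end{proof}

\section{Homogeneous singularities of given multiplicity}

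We now look for admissible surfaces with one Euler number and many
degrees.

\begin{proposition}\label{delpezzo}
For every $m\geq10$ there is an admissible surface $S\subset\C P^5$ of
degree $m$ with $e(S)=11$.
\end{proposition}

\begin{proof}
{\bf Step 1:} Let $S$ be the blow-up of $\C P^1\times\C P^1$ at seven
general points. It is simply connected, $e(S)=11$, $-K$ is ample and
$K^2=1$. We claim that $H=D-K$ is very ample whenever $D$ is nef and
$-KD\geq2$. Indeed, $D-2K$ is nef and $(D-2K)^2\geq12$. If $H$ is not
very ample, Reider's theorem \cite{Re} gives an effective divisor
$B\neq0$ with either $(D-2K)B\leq1$, or $(D-2K)B=2$ and $B^2=0$. Since
$-KB\geq1$, only the second case is possible, and then $KB=-1$. This
contradicts $KB\equiv B^2\pmod2$.

\step2 Let $F,G$ be the rulings, $E_i$ the exceptional curves, and
$E_{[j]}=E_1+\dots+E_j$. Then $-K=2F+2G-E_{[7]}$. The classes
\[
F,\quad G,\quad F+G-E_1,\quad F+2G-E_{[j]}\ (j\leq4),\quad
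2F+2G-E_{[j]}\ (j\leq7)
\]
contain irreducible curves of non-negative square, so they are nef.
Step 1 applies to the following divisors, for all integers $t\geq0$.
\[
\begin{array}{l|l}
D & H^2\\ \hline
F+2G-E_{[j]}+tF,\quad j=1,2,3,4 & 17-3j+8t\\
2F+2G-E_{[j]}+tF,\quad j=5,6 & 25-3j+8t\\
2G+(2t+1)F & 17+16t\\
2(F+G-E_1)+(2t+1)F & 25+16t\\
3F+G-E_1+t(F+2G-E_{[4]}) & 20+16t\\
-K+(2t+1)F & 12+16t
\end{array}
\]
The first two rows give all $m\geq10$ with $m\not\equiv1,4\pmod8$. The
next two give the residue 1, and the last two give the residue 4.

In the last row $HE_7=2$ and $HG$ is odd, and in the other rows
$HE_7=1$. So $H$ is primitive. Neither $K$ nor $D=H+K$ is divisible
by 2, so $H,K$ are independent modulo 2. Five-dimensional general
linear subsystems of $|H|$ embed $S$ in $\C P^5$.
\end{proof}

In $\C P^4$ we use determinantal surfaces. Take positive integers
$\beta_1,\dots,\beta_r$ with $r\geq2$, and put
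\[
N_j=\sum_{i=1}^r\binom{\beta_i}{j},\qquad s=N_1.
\]
For an integer $t\geq s$, let $S\subset\C P^4$ be the degeneracy locus
of a general map
\[
\mathcal B=\bigoplus_{i=1}^r\calo(-t-\beta_i)\longrightarrow
\mathcal A=\calo(-s)\oplus\calo(-t)^{\oplus r}.
\]

\begin{lemma}\label{determinantal}
The surface $S$ is admissible and $C(S)$ is normal. There is a
universal polynomial $p(s,t)$ of degree at most 3 such that
\begin{align}
d&=st-\tbinom s2+N_2,\label{degree}\\
e(S)&=st^3-\tfrac14s^4+p(s,t)-\tfrac12d(d-7)\notag\\
&\qquad+(3t^2-4t)N_2+(6t-1)N_3+6N_4.\label{euler}
\end{align}
\end{lemma}

\begin{proof}
{\bf Step 1:} All entries of the matrix have positive degree. Corank 2
occurs in codimension 6, hence nowhere. So $S$ is isomorphic to the
zero locus of the $r+1$ rows in the bundle $\mathbb P(\mathcal B)$ of
lines in $\mathcal B$. The rows are general sections of the very ample
classes $\xi-sH$ and $\xi-tH$, where $-\xi$ is the class of the
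tautological subbundle. By the theorems of Bertini and Lefschetz, $S$
is smooth and simply connected, and $H,\xi$ are part of a basis of
$H^2(S;\Z)$. Adjunction gives $K\in\xi+\Z H$. Thus $S$ is admissible.

\step2 By the Hilbert--Burch theorem, the matrix resolves the
homogeneous ideal of $S$. So $C(S)$ is Cohen--Macaulay with an isolated
singularity, and hence normal. Its Hilbert series is
$(1-z)^{-3}\sum h_iz^i$, where
\begin{align*}
\sum h_iz^i&=\frac{1-z^s+z^t\sum_i(z^{\beta_i}-1)}{(1-z)^2}\\
&=\sum_{j=0}^{s-1}(z^j+\dots+z^{t-1})+z^t\sum_{j\geq2}N_j(z-1)^{j-2}.
\end{align*}
The Hilbert polynomial gives $d=\sum h_i$, $HK=\sum(2i-3)h_i$ and
$2\chi(\calo_S)=\sum(i-1)(i-2)h_i$. Combining Noether's formula with
the double point formula $d^2=10d+5HK+K^2-e(S)$
\cite[Appendix A]{Ha}, we get
\[
e(S)=\sum(3i^2-4i)h_i-\tfrac12d(d-7).
\]
Substitution of the $h_i$ gives \eqref{degree} and \eqref{euler}.
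\end{proof}

The next lemma, an elementary relative of the Hilbert--Kamke problem,
lets us treat $N_1,\dots,N_4$ as independent variables. Put
$v(x)=(x,x^2,x^3,x^4)$ and
$w=v(1)+v(2)+v(3)+v(4)=(10,30,100,354)$.

\begin{lemma}\label{partitions}
There are $u_0\geq1$ and $\varepsilon>0$ with the following property.
Fix $u_1\geq u_0$, and let $M$ be a sufficiently large power of 2. If
$u\in[u_0,u_1]$, then any integers $N_1,\dots,N_4$ with
\[
|N_j-uw_jM^j/j!|\leq\varepsilon M^j
\]
come from some positive integers $\beta_1,\dots,\beta_r$ with $r\geq2$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the lattice with basis $v(1),\dots,v(4)$. The
triangular linear map taking $v(x)$ to
$\bigl(\binom x1,\dots,\binom x4\bigr)$ identifies $\Lambda$ with
$\Z^4$. Hence $v(x)\in\Lambda$ for all integers $x$, and
$(N_1,\dots,N_4)$ corresponds to some $\lambda\in\Lambda$. We must
write $\lambda$ as a sum of vectors $v(\beta_i)$.

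The matrix $R=\operatorname{diag}(2,4,8,16)$ takes $v(x)$ to $v(2x)$,
so $R\Lambda\subset\Lambda$. Fix representatives of the finite group
$\Lambda/R\Lambda$ with non-negative coordinates in our basis. For
$M=2^k$, successive division gives
\[
\lambda=\rho_0+R\rho_1+\dots+R^{k-1}\rho_{k-1}+R^k\lambda',
\qquad\lambda'\in\Lambda,
\]
where the $\rho_i$ are among these representatives. For small
$\varepsilon$ and large $M$ we have $|R^{-k}\lambda-uw|\leq1$. Then
$|\lambda'-uw|\leq1+\max|\rho_i|$, which is bounded by an absolute
constant. If $u_0$ is large, all four coordinates of $\lambda'$ in our
basis are positive. The displayed formula is then the required sum.
\end{proof}

\begin{proposition}\label{geography}
Fix $\kappa>9$. For all sufficiently large $d$, every integer
$e\in[9d^2,\kappa d^2]$ is the Euler number of an admissible surface of
degree $d$ in $\C P^4$ with normal cone.
\end{proposition}

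\begin{proof}
{\bf Step 1:} We first solve \eqref{degree} and \eqref{euler} in real
numbers. Put $\sigma=(\kappa+1)^{-1/2}$, and let $M$ be the largest
power of 2 not exceeding $\sigma\sqrt d/(10u_0)$. For real
$s\in[\sigma\sqrt d,\sqrt d]$, set
\[
u=s/(10M)\in[u_0,2u_0/\sigma],\qquad N_j=uw_jM^j/j!,
\]
and define $t$ by \eqref{degree}. Then $N_1=s$ and
$0\leq N_j\leq s^j/6$ for $j=2,3,4$. For large $d$ it follows that
\[
d/s+s/4\leq t\leq d/s+s/2,
\]
and in particular $t\geq5s/4$. At $s=\sqrt d$ we have
$t\leq\frac32\sqrt d$, and the right side of \eqref{euler} is less than
$9d^2$. At $s=\sigma\sqrt d$ it is at least
$(\sigma^{-2}-\frac34-o(1))d^2>\kappa d^2$. So it equals $e$ for some
$s$.

\step2 Round $s$ and $t$ to integers, and redefine $N_2$ by
\eqref{degree}. This changes $N_2$ by $O(\sqrt d)$. Since
$6t-1\equiv-1\pmod6$, we can move $N_3$ by at most 6 to an integer for
which the solution $N_4$ of \eqref{euler} is an integer. This changes
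$N_4$ by $O(d^{3/2})$. As $M$ is comparable to $\sqrt d$, each $N_j$
has changed by $o(M^j)$, uniformly in $e$. Lemmas \ref{partitions} and
\ref{determinantal} give the surface.
\end{proof}

\section{Lipschitz geometry of threefolds in $\C^5$}

\begin{definition}
Two germs are {\bf bi-Lipschitz equivalent} if some homeomorphism
between them distorts Euclidean distances by a bounded factor. Two
germs in $\C^N$ are {\bf ambient bi-Lipschitz equivalent} if such a
homeomorphism of $(\C^N,0)$ takes one to the other.
\end{definition}

We use the following known facts.

\begin{theorem}[\cite{S16}, \cite{FS}, \cite{BFS}]\label{known}
Let $X,X'$ be bi-Lipschitz equivalent complex analytic germs of pure
dimension.
\begin{itemize}
\item[(i)] If $X$ is smooth, so is $X'$.
\item[(ii)] The irreducible components $X_j,X_j'$ of their tangent
cones correspond under bi-Lipschitz homeomorphisms fixing $0$. There
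are positive integers $k_j$, depending only on $X$, with
$\mult X=\sum k_j\deg X_j$ and $\mult X'=\sum k_j\deg X_j'$.
\item[(iii)] For an irreducible two-dimensional cone $Y$, the torsion
subgroup of $H^2(Y\setminus0;\Z)$ has order $\deg Y$.
\end{itemize}
\end{theorem}

By (i), bi-Lipschitz homeomorphisms preserve singular loci, and
therefore irreducible components. The rest of this section proves the
following statement.

\begin{proposition}\label{finite}
Fix an irreducible three-dimensional cone $X_0$. The irreducible
surfaces $S\subset\C P^4$ admitting a bi-Lipschitz homeomorphism
$\varphi:X_0\to C(S)$ with $\varphi(0)=0$ have bounded degree.
\end{proposition}

We may assume that $X_0$ is singular, since otherwise $S$ is a plane.
Put $X=C(S)$, $d=\deg S$ and $\delta(x)=\operatorname{dist}(x,\Sing X)$.
Let $Z$ be the reduced singular locus of $S$, and $\zeta$ the sum of
the degrees of its components. Let $\tilde S$ be a resolution of $S$,
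isomorphic over $S\setminus Z$, on which the Gauss map is a morphism.
We now write $H,K$ for the hyperplane and canonical classes of
$\tilde S$. All constants in $O(\cdot)$ depend only on $X_0$. In
particular, they do not depend on the Lipschitz constant of $\varphi$.

\begin{lemma}\label{control}
There are positive integers $b,\mu,A$, depending only on $X_0$, with
the following properties.
\begin{itemize}
\item[(a)] $\zeta=O(1)$, and $I_Z(b)$ is globally generated.
\item[(b)] The multiplicity of $S$ at every point is at most $\mu$.
\item[(c)] $p_g(\tilde S)=O(1)$.
\item[(d)] Suppose that points $x_i\neq y_i$ of $X$ tend to a non-zero
point, and $|x_i-y_i|/\delta(x_i)^A\to0$. Then the angle between
$x_i-y_i$ and $T_{x_i}X$ tends to zero.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The map $\varphi$ matches the components of $\Sing X_0$ and
$\Sing X$. It preserves their degrees by Theorem \ref{known}(iii).
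Reduced subschemes of $\C P^4$ of bounded degree form a bounded family,
which gives $b$.

(b) At a non-zero point, each of $X$ and $X_0$ is the product of a
surface germ with $\C$. The components of its tangent cone therefore
have the form $Y\times\C$. Since
\[
H^5(Y\times\C,(Y\times\C)\setminus0;\Z)=H^2(Y\setminus0;\Z),
\]
Theorem \ref{known}(ii),(iii) shows that $\varphi$ preserves
multiplicities at non-zero points. Take $\mu=\deg X_0$.

(c) The kernel of $H^2(\tilde S;\C)\to H^2(S\setminus Z;\C)$ is spanned
by classes of curves. Hence $p_g\leq b_2(S\setminus Z)$. By the Gysin
sequence, this is at most $b_2(X_0\setminus\Sing X_0)+1$.

(d) By the \L ojasiewicz inequality, there is an $A$ with the following
property. For smooth points $x$ in a bounded part of $X_0$, the set
$X_0$ is a 1-Lipschitz holomorphic graph over $T_xX_0$ within distance
$\mathrm{const}\cdot\operatorname{dist}(x,\Sing X_0)^A$ of $x$. Choose
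$R_i$ with $|x_i-y_i|/R_i\to0$ and $R_i/\delta(x_i)^A\to0$. It is
enough to prove the assertion along a subsequence.

The sets $(X_0-\varphi^{-1}(x_i))/R_i$ converge smoothly to a linear
space $\C^3$. By Arzel\`a--Ascoli, the rescaled maps $\varphi_i$
converge to a bi-Lipschitz homeomorphism of $\C^3$ onto the limit
$X_\infty$ of the sets $X_i=(X-x_i)/R_i$. All $X_i$ have degree $d$, so
$X_\infty$ is analytic by Bishop's theorem. It is smooth by Theorem
\ref{known}(i).

Near $0$, a holomorphic retraction onto $X_\infty$ makes $X_i$ a
branched covering of $X_\infty$. Its composition with the homeomorphism
$\varphi_i$ converges uniformly to a homeomorphism. So the covering has
degree one for large $i$. Thus the $X_i$ are holomorphic graphs
converging smoothly to $X_\infty$ near $0$. Since $(y_i-x_i)/R_i\to0$,
the assertion follows.
\end{proof}

The tangent spaces of $X$ define an exact sequence of bundles
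$0\to\mathcal T\to\calo^{\oplus5}\to Q\to0$ on $\tilde S$, with $Q$ of
rank 2. Put
\[
\rho=c_1(Q)H,\qquad\nu=c_2(Q).
\]
For smooth $S$, the double point formula reads $d^2=d+\rho+\nu$. We
estimate the contribution of the singularities on the join, as in the
St\"uckrad--Vogel intersection theory \cite{Vo}.

\begin{lemma}\label{double}
We have $d^2\leq\rho+\nu+O(d)$.
\end{lemma}

\begin{proof}
{\bf Step 1:} Let $J=\{[x:y]:x,y\in X\}\subset\C P^9$. It has dimension
5 and degree $d^2$. Let $\mathfrak a$ be the ideal generated by the
coordinates of $x-y$. Let $\mathfrak b$ be generated by the forms
$P(x)$ with $P\in H^0(I_Z(b))$. Put
$\mathfrak c=\mathfrak a+\mathfrak b^A$ and $c=Ab$.

Let $\Gamma\to J$ be the closure of the joint graph of the two rational
maps given by $x-y$ and by the forms of degree $c$ in $\mathfrak c$. On
$\Gamma$, the ideals $\mathfrak c$ and $\mathfrak a$ define Cartier
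divisors $E$ and $E+\Delta$. The divisor $\Delta$ is effective because
$\mathfrak a\subset\mathfrak c$. If $h$ is the hyperplane class, then
\[
\alpha=h-E-\Delta\qquad\text{and}\qquad\beta=ch-E
\]
are base point free. Also $\alpha^5=0$, since $\alpha$ comes from
$\C P^4$.

Outside $E$, the divisor $\Delta$ is the exceptional divisor of the
blow-up of the smooth diagonal, that is, $\mathbb P(\mathcal T)$ over
$S\setminus Z$. We claim that this part is dense in $\Delta$. A point
$\gamma\in\Delta\cap E$ is a limit of points $[x_i:y_i]$ with $|x_i|=1$
and $x_i\neq y_i$. Because $\gamma\in\Delta$, the generators of
$\mathfrak a$ at these points are negligible compared with those of
$\mathfrak b^A$. In particular $|x_i-y_i|/\delta(x_i)^A\to0$. By Lemma
\ref{control}(d), there are tangent directions $[v_i]$ at $x_i$ with
the same limit as $[x_i-y_i]$. The map given by $\mathfrak c$ has the
same limit along $[x_i:x_i]$ as along $[x_i:y_i]$. Hence the points
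$([x_i],[v_i])\in\mathbb P(\mathcal T)$ tend to $\gamma$, as claimed.

\step2 Since $c(\mathcal T)^{-1}=c(Q)$, Step 1 gives
\[
d^2=h^5-\alpha^5=(\Delta+E)\sum_{i=0}^4\alpha^ih^{4-i}
=d+\rho+\nu+E\sum_{i=0}^4\alpha^ih^{4-i}.
\]
It also shows that $E\cdot\Delta$ is an effective cycle. As
$\beta-\alpha=\Delta+(c-1)h$ and $\alpha,\beta,h$ are nef, replacing a
factor $\alpha$ by $\beta$ cannot decrease the last term. Therefore
\begin{equation}\label{excess}
d^2-d-\rho-\nu\leq E\sum_{i=0}^4\beta^i(ch)^{4-i}=c^5d^2-\beta^5.
\end{equation}

\step3 Fix $z\in Z$ and a general hyperplane $\Pi$ through $z$. The
scheme $Z\cap\Pi$ has length at most $\zeta$ at $z$, so locally
$I_Z+I_\Pi\supset\mathfrak m_z^\zeta$. The curve $S\cdot\Pi$ has
multiplicity at most $\mu$ at $z$. Hence a general
$P\in H^0(I_Z(b))$ has intersection number at most $\zeta\mu$ with this
curve at $z$. Thus the cycle $S\cdot\{P=0\}$ has multiplicity at most
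$\zeta\mu$ at $z$.

Choose a general $P_1$, and then a general $P_2$. Let $C_i$ be the part
of $S\cdot\{P_i=0\}$ not contained in $Z$. Applying the estimate to one
point on each component of $Z$, we get $\deg C_i=bd-O(1)$. Applying it
to the finite set $C_1\cap Z$, we get $\mult_zC_2\leq\zeta\mu$ on that
set. Moreover, $P_2$ vanishes on no component of $C_1$.

\step4 Take general linear forms $\ell_1,\ell_2$ on $\C^5$. Let $G$ be
the 1-cycle cut on the join of $C_1$ and $C_2$ by
$\ell_1(x-y)=\ell_2(x-y)=0$, and $\tilde G$ its strict transform in
$\Gamma$. Then $\deg G=b^2d^2-O(d)$. The four forms
\[
P_1(x)^A,\quad P_2(y)^A,\quad\ell_1(x-y)^c,\quad\ell_2(x-y)^c
\]
have degree $c$ and belong to $\mathfrak c$, so they give divisors of
class $\beta$. Intersect them successively, keeping at each stage only
the components which lead to $\tilde G$. Since $\beta$ is nef,
\[
\beta^5\geq A^2c^2\,\beta\cdot\tilde G
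=A^2c^2(c\deg G-E\cdot\tilde G).
\]

The ideal $\mathfrak c$ vanishes on $G$ only at the points $[z:z]$ with
$z\in C_1\cap C_2\cap Z$. Near such a point the join is the product of
$C_1$ with the affine cone over $C_2$. So the local intersection number
of $G$ with $P_2(x)=0$ is $(C_1\cdot P_2)_z\mult_zC_2$. Since
$P_2(x)^A\in\mathfrak c$, we get
\[
E\cdot\tilde G\leq A\zeta\mu\,b\deg C_1=O(d).
\]
Hence $\beta^5\geq c^5d^2-O(d)$, and \eqref{excess} proves the lemma.
\end{proof}

Let $C\subset\C P^3$ be a general hyperplane section of $S$. It is an
integral curve, and we denote its arithmetic genus by $\pi$. Let
$\Theta\subset\C P^2$ be a general plane section of $C$. We write
$h_S,h_C,h_\Theta$ for the Hilbert functions.

\begin{lemma}\label{genus}
If $d$ is large, then $\Theta$ lies on an irreducible curve of some
degree $s\leq12$, and $\pi\geq d^2/(2s)-O(d)$.
\end{lemma}

\begin{proof}
{\bf Step 1:} The bundle $\mathcal T^*$ maps generically isomorphically
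to the bundle of 1-jets of $\calo(H)$. So $K+3H-c_1(Q)$ is effective.
Adjunction gives $KH\leq2\pi-2-d$, and hence
\begin{equation}\label{rho}
\rho\leq2\pi+2d.
\end{equation}

Let $K_0$ be the canonical class of the minimal resolution of the
normalization of $S$. The class $K_0+3H$ is nef. Indeed, every
$K_0$-negative extremal ray contains a curve $B$ with $K_0B\geq-3$, and
$HB\geq1$ by minimality. Noether's formula gives
$K_0^2\leq10+12p_g=O(1)$. Since $Q$ is globally generated, comparison
of volumes gives
\[
\nu\leq c_1(Q)^2\leq\operatorname{vol}(K+3H)=(K_0+3H)^2\leq12\pi+O(d).
\]
With Lemma \ref{double} and \eqref{rho}, this yields
$\pi\geq d^2/14-O(d)$.

\step2 Castelnuovo's method \cite{Har} gives
\[
\pi\leq\sum_{j\geq1}(d-h_\Theta(j)),\qquad
h_\Theta(i+j)\geq\min\{d,\,h_\Theta(i)+h_\Theta(j)-1\}.
\]
If $\Theta$ lies on no curve of degree 12, then
$h_\Theta(12k)\geq\min\{d,90k+1\}$, and so $\pi\leq d^2/15+O(d)$. This
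is impossible for large $d$. Hence the least degree $s$ of a curve
through $\Theta$ is at most 12.

The lifting theorems of Laudal \cite{L} and Roth \cite{Ro} (see also
\cite{M}) say that an integral surface in $\C P^4$ of degree $d>s^2+s$
lies on a hypersurface of degree $s$ if its general plane section lies
on a curve of degree $s$. Let $\Phi=0$ be such a hypersurface. By
minimality of $s$, the form $\Phi$ is irreducible and $d\Phi$ does not
vanish identically on $S$. By Bertini, a general plane section of this
hypersurface is irreducible.

\step3 For general $v,v'\in\C^5$, the section of $Q$ defined by $v$ has
$\nu$ zeros. They lie on the divisor $v\wedge v'=0$ of class $c_1(Q)$.
Since $d\Phi$ vanishes on $\mathcal T$, they also lie on the divisor
$d\Phi(v)=0$ of class $(s-1)H$. For general $v'$ these divisors have no
common component. So $\nu\leq(s-1)\rho$. Lemma \ref{double} and
\eqref{rho} now give $d^2\leq2s\pi+O(d)$.
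\end{proof}

\begin{lemma}\label{chi}
We have $\chi(\calo_S)\leq O(d^2)$.
\end{lemma}

\begin{proof}
{\bf Step 1:} Let $\eta$ be a section of the dualizing sheaf $\omega_S$
near $z\in Z$. Identify an affine chart of $\C P^4$ with an affine
hyperplane in $\C^5$, and give $S\setminus Z$ the induced metric. We
claim that $\delta^{A\mu}|\eta|$ is bounded near $z$.

Suppose that it tends to infinity along a sequence $x_i\to z$. We may
assume that $T_{x_i}S$ tends to a plane $T$. A general linear
projection $p:\C^4\to\C^2$ is injective on $T$, and makes a
neighbourhood of $z$ in $S$ a branched covering of degree at most
$\mu$. After a small move of $x_i$, the point $p(x_i)$ is not a branch
value. By Lemma \ref{control}(d), the other points $y$ of its fibre
satisfy $|x_i-y|\geq\epsilon\,\delta(x_i)^A$, with $\epsilon>0$
independent of $i$. Put
\[
u_i(x)=\prod_y\frac{\langle x-y,\,x_i-y\rangle}{|x_i-y|}.
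\]
These polynomials have degree less than $\mu$ and bounded coefficients.
The trace under $p$ of a section of $\omega_S$ is holomorphic, and it
depends linearly on the section. So the traces of the forms $u_i\eta$
are uniformly bounded near $p(z)$. Only $x_i$ contributes to the trace
at $p(x_i)$. Hence $|\eta(x_i)|\prod_y|x_i-y|$ is bounded, a
contradiction.

\step2 Put $a=A\mu b$, and take $P\in H^0(I_Z(b))$ not vanishing on
$S$. By Step 1, multiplication by $P^{A\mu}$ embeds
$H^0(\omega_S(-a))$ in the space of bounded holomorphic 2-forms on
$S\setminus Z$. Such forms are square integrable, so they extend to
$\tilde S$. By duality, $h^2(\calo_S(a))\leq p_g(\tilde S)=O(1)$.
Restriction to $C$ gives $h^0(\calo_S(a))=O(d)$ and
\[
\chi(\calo_S)=\chi(\calo_S(a))-\sum_{t=1}^a(td+1-\pi).
\]
Since $\pi\leq d^2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{finite}]
Suppose that $d$ is large, and take $s$ from Lemma \ref{genus}. If
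$sj<d$, every curve of degree $j$ through $\Theta$ contains the
irreducible curve of degree $s$. So $h_\Theta(j)\geq sj-O(1)$ in this
range. Since $h_\Theta$ is non-decreasing, for $t\leq d$ we get
\[
\sum_{j=1}^t(d-h_\Theta(j))\leq\frac{d^2-(d-st)_+^2}{2s}+O(d),
\]
where $x_+=\max\{x,0\}$. Using $h_C(t)-h_C(t-1)\geq h_\Theta(t)$ and
Lemma \ref{genus}, we obtain
\[
h_C(t)-\chi(\calo_C(t))\geq\pi-\sum_{j=1}^t(d-h_\Theta(j))
\geq\frac{(d-st)_+^2}{2s}-O(d).
\]
The left side vanishes for $t\geq d$, because the ideal of an integral
curve of degree $d$ is $d$-regular \cite{GLP}. Finally,
$h_S(t)-h_S(t-1)\geq h_C(t)$, and $h_S(t)=\chi(\calo_S(t))$ for large
$t$. Therefore
\[
\chi(\calo_S)-1\geq\sum_{t=1}^d\bigl(h_C(t)-\chi(\calo_C(t))\bigr)
\geq\frac{d^3}{6s^2}-O(d^2).
\]
Since $s\leq12$, this contradicts Lemma \ref{chi} for large $d$.
\end{proof}

\section{Multiplicities in a bi-Lipschitz class}

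We can now state and prove the main result.

\begin{theorem}\label{main}
Let $n\geq3$.
\begin{itemize}
\item[(a)] There are irreducible $n$-dimensional algebraic cones
$Y_m\subset\C^{n+3}$, one for every integer $m\geq10$, such that
$\mult(Y_m,0)=m$ and all the germs $(Y_m,0)$ are ambient bi-Lipschitz
equivalent.
\item[(b)] Let $k\geq2$ be an integer. For every sufficiently large
integer $l$, there are normal $n$-dimensional algebraic cones
$Z_m\subset\C^{n+2}$, $l\leq m\leq kl$, such that $\mult(Z_m,0)=m$ and
all the germs $(Z_m,0)$ are bi-Lipschitz equivalent. Those with $m$ of
the same parity are ambient bi-Lipschitz equivalent.
\item[(c)] In every family of bi-Lipschitz equivalent complex analytic
germs of pure dimension 3 in $\C^5$, the multiplicity is bounded.
\end{itemize}
In particular, a bi-Lipschitz class of germs of pure dimension 3 in
$\C^N$, ambient or not, can contain infinitely many multiplicities if
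and only if $N\geq6$.
\end{theorem}

\begin{proof}
A bi-Lipschitz homeomorphism $f$ between subsets of unit spheres
extends to their cones by $tx\mapsto tf(x)$, $t\geq0$, and the
extension is bi-Lipschitz. Taking the product with $\C^{n-3}$ preserves
both kinds of equivalence, the multiplicity, and normality.

For (a), let $S_m\subset\C P^5$ be the surface of degree $m$ from
Proposition \ref{delpezzo}, and put $Y_m=C(S_m)\times\C^{n-3}$. All
$S_m$ have Euler number 11, so Proposition \ref{links} gives the
ambient equivalences.

For (b), put $e=9k^2l^2$. If $l\leq m\leq kl$, then
$9m^2\leq e\leq9k^2m^2$. For large $l$, Proposition \ref{geography}
gives admissible surfaces $S_m'\subset\C P^4$ of degree $m$ and Euler
number $e$, with normal cones. Put $Z_m=C(S_m')\times\C^{n-3}$ and
apply Proposition \ref{links}.

For (c), fix one germ $X$ of the family. By Theorem \ref{known}(ii),
any other member has multiplicity $\sum k_j\deg X_j'$. Here the $k_j$
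are fixed, and each $X_j'\subset\C^5$ is an irreducible cone,
bi-Lipschitz homeomorphic to a fixed cone $X_j$ by a map fixing $0$.
Proposition \ref{finite} bounds each $\deg X_j'$.
\end{proof}

{\small
\begin{thebibliography}{BFSV}

\bibitem[B]{B} D. Barden, {\em Simply connected five-manifolds},
Ann. of Math. 82 (1965), 365--385.

\bibitem[BFSV]{BFSV} L. Birbrair, A. Fernandes, J. E. Sampaio,
M. Verbitsky, {\em Multiplicity of singularities is not a bi-Lipschitz
invariant}, Math. Ann. 377 (2020), 115--121.

\bibitem[BFS]{BFS} J. Fern\'andez de Bobadilla, A. Fernandes,
J. E. Sampaio, {\em Multiplicity and degree as bi-Lipschitz invariants
for complex sets}, J. Topol. 11 (2018).

\bibitem[EP]{EP} G. Ellingsrud, C. Peskine, {\em Sur les surfaces
lisses de $\mathbb P_4$}, Invent. Math. 95 (1989).

\bibitem[FJS1]{FJS} A. Fernandes, Z. Jelonek, J. E. Sampaio,
{\em Bi-Lipschitz equivalent cones with different degrees},
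arXiv:2309.07078.

\bibitem[FJS2]{FJS26} A. Fernandes, Z. Jelonek, J. E. Sampaio,
{\em Bi-Lipschitz equivalent complex cones with non-homeomorphic
bases}, arXiv:2612.21006.

\bibitem[FS]{FS} A. Fernandes, J. E. Sampaio, {\em Multiplicity of
analytic hypersurface singularities under bi-Lipschitz homeomorphisms},
J. Topol. 9 (2016).

\bibitem[GLP]{GLP} L. Gruson, R. Lazarsfeld, C. Peskine, {\em On a
theorem of Castelnuovo, and the equations defining space curves},
Invent. Math. 72 (1983).

\bibitem[Hs]{Har} J. Harris, {\em Curves in projective space}, Presses
de l'Universit\'e de Montr\'eal, 1982.

\bibitem[Ht]{Ha} R. Hartshorne, {\em Algebraic geometry}, Springer, 1977.

\bibitem[Hu]{Hu} J. F. P. Hudson, {\em Piecewise linear topology},
Benjamin, 1969.

\bibitem[L]{L} O. A. Laudal, {\em A generalized trisecant lemma},
Lecture Notes in Math. 687, Springer, 1978.

\bibitem[M]{M} E. Mezzetti, {\em Differential-geometric methods for the
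lifting problem and linear systems on plane curves},
arXiv:alg-geom/9309005.

\bibitem[O]{OAI} OpenAI, {\em Ambiently homeomorphic isolated
hypersurface germs in $\C^4$ with multiplicities four and five},
preprint, 2026.

\bibitem[Re]{Re} I. Reider, {\em Vector bundles of rank 2 and linear
systems on algebraic surfaces}, Ann. of Math. 127 (1988).

\bibitem[Rn]{Ron} F. Ronga, {\em La classe duale aux points doubles
d'une application}, Compositio Math. 27 (1973).

\bibitem[Rt]{Ro} L. Roth, {\em On the projective classification of
surfaces}, Proc. London Math. Soc. 42 (1937).

\bibitem[S1]{S16} J. E. Sampaio, {\em Bi-Lipschitz homeomorphic
subanalytic sets have bi-Lipschitz homeomorphic tangent cones},
Selecta Math. 22 (2016).

\bibitem[S2]{S26} J. E. Sampaio, {\em The metric Zariski multiplicity
conjecture in dimension 4}, arXiv:2610.41954.

\bibitem[Sk]{Sk} A. Skopenkov, {\em Embedding and knotting of manifolds
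in Euclidean spaces}, arXiv:math/0604045.

\bibitem[Vo]{Vo} W. Vogel, {\em Lectures on results on Bezout's
theorem}, Tata Institute, 1984.

\bibitem[Vr]{V} J. Vrabec, {\em Knotting a $k$-connected closed PL
$m$-manifold in $E^{2m-k}$}, Trans. Amer. Math. Soc. 233 (1977),
137--165.

\bibitem[W]{Wu} W. T. Wu, {\em On the isotopy of $C^r$-manifolds of
dimension $n$ in euclidean $(2n+1)$-space}, Sci. Record 2 (1958).

\bibitem[Z]{Z} O. Zariski, {\em Some open questions in the theory of
singularities}, Bull. Amer. Math. Soc. 77 (1971).

\end{thebibliography}
}

\end{document}
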